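\documentclass[10pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\title[Elliptic equations with critical drifts]{Elliptic equations in divergence form with critical drifts: sharp $W^{1,p}$-estimates}
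\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for
\[ -\Div(A\nabla u)+\bb\cdot\nabla u+(c+\lambda)u=f+\Div\bF,\qquad c,\lambda\ge0, \]
on a bounded open set $\Omega\subset\R^n$, $n\geq2$. Let $p>n$, and assume of the elliptic matrix $A$ and of $\Omega$ only that the problem without lower-order terms is solvable in $W^{1,p}_0(\Omega)$. We prove unique solvability in $W^{1,p}_0(\Omega)$, with estimates uniform in $\lambda$, for every drift whose critical Morrey norm is small at small scales. For $\bb\in L^{n,q}$, $n\le q<\infty$, the constant is $C\exp(C\norm{\bb}{L^{n,q}}^q)$, and this growth is optimal. The dual problem obeys the same bounds. For $n=2$ and $\bb\in L^2$, we also find the exact integrability of $\nabla u$ needed for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns $W^{1,p}$-estimates for elliptic equations with a scale-critical drift, and the size of the constants in them. On a bounded open set $\Omega\subset\R^n$, $n\ge2$, we study the Dirichlet problem
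\begin{equation}\label{D}\tag{$D$}
\left\{\begin{alignedat}{2}
-\Div(A\nabla u)+\bb\cdot\nabla u+(c+\lambda)u&=f+\Div\bF&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{on }\partial\Omega,
\end{alignedat}\right.
\end{equation}
and its dual
\begin{equation}\label{Dp}\tag{$D'$}
\left\{\begin{alignedat}{2}
-\Div(A^T\nabla v+v\bb)+(c+\lambda)v&=g+\Div\bG&&\quad\text{in }\Omega,\\
v&=0&&\quad\text{on }\partial\Omega.
\end{alignedat}\right.
\end{equation}
The function $c$ and the constant $\lambda$ are nonnegative. The real matrix $A=(a^{ij})$ is measurable, and for some $0<\delta<1$,
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge\delta|\xi|^2,\qquad |a^{ij}(x)|\le\delta^{-1}\qquad(x,\xi\in\R^n).
\end{equation}

For bounded drifts, $W^{1,p}$-estimates hold when $A$ has small mean oscillation and $\partial\Omega$ has a small Lipschitz constant; see Byun \cite{By} and Dong-Kim \cite{DK}. Now let $\bb\in L^n$ with $n\ge3$, or $\bb\in L^q$ with $q>n=2$. Solvability in $W^{1,2}_0$ is then due to Trudinger \cite{Tr}; see also Droniou \cite{Dr}. The $W^{1,p}$-theory was developed by Kim-Kim \cite{KK15} and Kang-Kim \cite{KK17,KK19}.

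The remaining case $n=2$, $\bb\in L^2$ was taken up by Kwon \cite{Kw}. He proved unique solvability of \eqref{D} in $W^{1,p}_0$ and of \eqref{Dp} in $W^{1,p'}_0$, for $p>2$ and $c=0$, under the above conditions on $A$ and $\Omega$ and the extra condition $\Div A\in L^2$. Recently Lee \cite{Lee} proved the weak maximum principle in $W^{1,p}_0$, $p>2$, for measurable $A$. Together with Kwon's Fredholm argument, this removes the extra condition. Lee also obtained existence on Lipschitz domains for $p$ near $2$. In both papers the constant comes from a compactness argument, and its dependence on $\bb$ is not determined.

Beyond $L^n$, drifts in weak Lebesgue or Morrey spaces whose divergence has a sign are treated in \cite{KT,Kw2,CS}. For the Laplacian and $n\ge3$, Kim-Phan-Tsai \cite{KPT} allow in addition a part which is small in $L^{n,\infty}$ at small scales. Under a further condition on its divergence, they reach exponents slightly above $n$. Smallness in Morrey spaces is used by Krylov \cite{Kr} for equations in nondivergence form. Constants depending on $\bb$ only through a critical norm are known, when $n\ge3$, for the $W^{1,2}$-estimate (Bottaro-Marina \cite{BM}) and for pointwise estimates (Sakellaris \cite{Sak}). Sirakov-Souplet \cite{SS} found the sharp exponential constant in the $C^1$-estimate for H\"older continuous $A$ and $\bb\in L^q$, $q>n$.

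Our main result, Theorem \ref{main}, strengthens the solvability theorems of \cite{Kw,Lee} in three ways, and it holds for all $p>n\geq2$.
\begin{enumerate}
\item The drift need not belong to $L^n$. It suffices that a critical Morrey norm be small at small scales, with no condition on $\Div\bb$. All drifts in the Lorentz spaces $L^{n,q}$, $q<\infty$, are included.
\item The dependence of the constant on $\bb$ is explicit and optimal. In the setting of \cite{Kw} it is $C\exp(C\norm{\bb}{L^2}^2)$, uniformly in $\lambda\ge0$.
\item The only assumption on $A$ and $\Omega$ beyond \eqref{ell} is the necessary one, namely solvability without lower-order terms.
\end{enumerate}
A second result, Theorem \ref{end}, concerns $n=2$ and $\bb\in L^2$. Uniqueness holds in $W^{1,p}_0$ for $p>2$ and fails in $W^{1,2}_0$ \cite{Fi,Kw}. We locate the exact threshold between these classes.

The proof of Theorem \ref{main} is a count of scales. Let $N$ be the largest number of disjoint sets on each of which the drift is not small. Around any point, the drift is small on all but $CN$ of the dyadic annuli of a fixed large modulus. On such an annulus we compare $u$ with a solution of the equation without drift. The maximum principle carries the resulting bound across the inner ball, however large the drift is there. The exceptional scales together cost a factor $e^{CN}$. A Whitney covering with at most $C(1+N)$ balls of each radius then turns oscillation bounds into gradient bounds.

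Several ingredients have precedents. Splitting a large drift into finitely many small pieces goes back to \cite{BM}. Combining the maximum principle with regions of small drift is an idea of Safonov \cite{Saf}; see also Nazarov-Ural'tseva \cite{NU}. Localizing a global $W^{1,p}$-bound by cutoffs follows Shen \cite{Sh}. The proof of Theorem \ref{end} is a discrete form of the level set method of Talenti \cite{Ta}.

Section \ref{s2} contains the statements. Local estimates for small drifts are proved in Section \ref{s3}, and oscillation estimates for large drifts in Section \ref{s4}. The two theorems are proved in Sections \ref{s5} and \ref{s6}.

\section{Notation and main results}\label{s2}
We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $\osc_Eu=\sup_Eu-\inf_Eu$. Functions on $\Omega$ are extended by zero, and $\norm{\cdot}{q}$ is the norm of $L^q(\R^n)$. We put $q'=q/(q-1)$ and $q_*=nq/(n+q)$. For $p>n$, an element of $W^{1,p}_0(\Omega)$ is identified with its continuous representative, which vanishes on $\R^n\setminus\Omega$. The Lorentz quasi-norm is given by
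\[ \norm{\bb}{L^{n,q}}^q=\int_0^\infty\tau^{q-1}|\{|\bb|>\tau\}|^{q/n}\,d\tau. \]
We fix exponents $n<p<\infty$ and $p'<t<n$, and use the Morrey norm
\[ \norm{\bb}{\cM}=\sup_{x\in\R^n,\ r>0}r^{1-n/t}\norm{\bb}{L^t(B_r(x))}. \]

\begin{defn}
Let $\norm{\bb}{\cM}<\infty$ and $c\in L^{p_*}(\Omega)$, and put
\[ \mathcal B(u,v)=\int_\Omega A\nabla u\cdot\nabla v+(\bb\cdot\nabla u)v+(c+\lambda)uv\,dx. \]
A function $u\in W^{1,p}_0(\Omega)$ is a \emph{weak solution} of \eqref{D} if $\mathcal B(u,\phi)=\int(f\phi-\bF\cdot\nabla\phi)$ for all $\phi\in C_c^\infty(\Omega)$. A function $v\in W^{1,p'}_0(\Omega)$ is a \emph{weak solution} of \eqref{Dp} if $\mathcal B(\phi,v)=\int(g\phi-\bG\cdot\nabla\phi)$ for all such $\phi$.
\end{defn}
The form $\mathcal B$ is bounded on $W^{1,p}_0\times W^{1,p'}_0$, by \eqref{FP} below and the Sobolev embeddings.

\begin{assump}[$K$]\label{H}
For each $\bF\in L^p(\Omega;\R^n)$ there is $w\in W^{1,p}_0(\Omega)$ with $-\Div(A\nabla w)=\Div\bF$ in $\Omega$ and $\norm{\nabla w}{p}\le K\norm{\bF}{p}$.
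\end{assump}
This holds for some $K$ under the conditions of small mean oscillation and small Lipschitz constant used in \cite{Kw}. Indeed, $-\Div(A\nabla\cdot)+\lambda$ is then invertible for large $\lambda$ by the Dong-Kim theorem \cite[Theorem 3.2]{Kw}. The case $\lambda=0$ follows from the Fredholm alternative and uniqueness in $W^{1,2}_0$. On an arbitrary planar Lipschitz domain, the assumption holds for measurable $A$ and $p$ near $2$ \cite{Me,Gr}, and for the Laplacian and $p\le4$ \cite{JK}.

\begin{defn}
For $\eps>0$, let $N_\eps(\bb)$ be the supremum of the integers $m\ge0$ for which there are pairwise disjoint measurable sets $E_1,\dots,E_m$ with $\norm{\bb1_{E_j}}{\cM}>\eps$ for all $j$.
\end{defn}
Any ball can be cut into any finite number of sets carrying equal shares of $\int|\bb|^t$. Hence
\begin{equation}\label{MN}
\norm{\bb}{\cM}\le\eps\,(N_\eps(\bb)+1)^{1/t}.
\end{equation}

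\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be bounded and open, $2\le n<p<\infty$, and $p'<t<n$. Suppose that \eqref{ell} and Assumption \ref{H} $(K)$ hold. There are $\eps,C>0$, depending only on $n,p,t,\delta,K$, with the following property. Let $N_\eps(\bb)<\infty$, $0\le c\in L^{p_*}(\Omega)$, and $\lambda\ge0$. Put
\[ \ell=\min\{|\Omega|^{1/n},\lambda^{-1/2}\},\qquad Q=Ce^{CN_\eps(\bb)}\bigl(1+\ell^{1-n/p}\norm{c}{p_*}\bigr). \]
\begin{enumerate}
\item[\rm(i)] For $f,\bF\in L^p(\Omega)$, the problem \eqref{D} has a unique weak solution $u\in W^{1,p}_0(\Omega)$, and
\[ \norm{\nabla u}{p}+\ell^{-1}\norm{u}{p}\le Q\,(\ell\norm{f}{p}+\norm{\bF}{p}). \]
\item[\rm(ii)] For $g,\bG\in L^{p'}(\Omega)$, the problem \eqref{Dp} has a unique weak solution $v\in W^{1,p'}_0(\Omega)$, and
\[ \norm{\nabla v}{p'}+\ell^{-1}\norm{v}{p'}\le Q\,(\ell\norm{g}{p'}+\norm{\bG}{p'}). \]
\end{enumerate}
\end{thm}

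\begin{cor}\label{cor}
With $\eps$ as in Theorem \ref{main}, that theorem applies in the following cases.
\begin{enumerate}
\item[\rm(i)] $\bb=\bb_0+\bb_1$, where $\norm{\bb_0}{\cM}\le\eps/2$ and $\bb_1\in L^{n,q}$ with $n\le q<\infty$. Then $N_\eps(\bb)\le C(n,t,q,\eps)\norm{\bb_1}{L^{n,q}}^q$.
\item[\rm(ii)] For some $r_0>0$ we have $r^{1-n/t}\norm{\bb}{L^t(B_r(x))}\le\eps$ for all $x$ and all $r\le r_0$. Then $N_\eps(\bb)\le\eps^{-t}r_0^{t-n}\norm{\bb}{t}^t$.
\end{enumerate}
In particular, for $n=2$, $\bb\in L^2$, and $c=0$, one may take $Q=C\exp(C\norm{\bb}{2}^2)$ with $C=C(p,\delta,K)$.
\end{cor}

\begin{rem*}
(i) The growth of the constant is optimal. Let $\Omega=B_1$, $A=\mathrm{Id}$, $c=\lambda=0$, and for $0\le a\le1/2$ put
\[ u=1-|x|,\qquad\bb_a=\frac{(n-1)x}{|x|^2}1_{\{a<|x|<1\}},\qquad\bF_a=\min\Bigl\{1,\frac{a^{n-1}}{|x|^{n-1}}\Bigr\}\frac{x}{|x|}. \]
Then $-\Delta u+\bb_a\cdot\nabla u=(n-1)|x|^{-1}1_{B_a}=\Div\bF_a$ in $B_1$. For $a>0$ we have $\norm{\bF_a}{p}\le Ca^{n/p}$ and $\norm{\bb_a}{L^{n,q}}^q\approx\log(1/a)$. Therefore
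\[ \norm{\nabla u}{p}\ge C^{-1}\exp\bigl(C^{-1}\norm{\bb_a}{L^{n,q}}^q\bigr)\norm{\bF_a}{p}. \]
By Corollary \ref{cor} (i), exponential growth in $N_\eps$ is also unavoidable. The case $a=0$ shows that uniqueness can fail for $\bb\in L^{n,\infty}$, so the smallness at small scales cannot be dropped.

(ii) For $n=2$, Corollary \ref{cor} contains \cite[Theorem 2.5]{Kw} and \cite[Theorem 1.1 (ii)]{Lee}. The factor $\min(1,\lambda^{-1})$ in the arXiv version of the former should read $\min(1,\lambda^{-1/2})$, as in \cite[Theorem 3.3]{Kw}.

(iii) We do not treat $p\le n$ when $n\geq3$. Nor do we treat the drifts of \cite{KT,Kw2,CS,KPT} which have a signed divergence and are large at all small scales.
\end{rem*}

For the second theorem, let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, and consider the condition
\begin{equation}\label{orl}
\int_\Omega|\nabla u|^2\exp\bigl[\psi(\log(e+|\nabla u|))\bigr]\,dx<\infty.
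\end{equation}

\begin{thm}\label{end}
Let $n=2$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\int_1^\infty\psi(\tau)^2\tau^{-2}d\tau=\infty$. Let $\Omega$ be bounded and open, let $A$ satisfy \eqref{ell}, and let $\bb\in L^2$ and $c\ge0$. If $u\in W^{1,2}_0(\Omega)$ satisfies \eqref{orl}, $cu\in L^1$, and $-\Div(A\nabla u)+\bb\cdot\nabla u+cu\le0$ in distributions, then $u\le0$.
\item[\rm(ii)] If the integral is finite, there are $\bb\in L^2(B_1;\R^2)$ and a nonzero continuous $u\in W^{1,2}_0(B_1)$ satisfying \eqref{orl} and $-\Delta u+\bb\cdot\nabla u=0$ in $B_1$.
\end{enumerate}
\end{thm}
The maximum principle of \cite{Lee} is the case $\psi(\tau)=(p-2)\tau$. The choice $\psi(\tau)=\tau^\alpha$ gives uniqueness exactly when $\alpha\ge1/2$.

\section{Local estimates for small drifts}\label{s3}
From here through Proposition \ref{res}, we assume \eqref{ell} and Assumption \ref{H}, and we assume that $\bb$ is \emph{bounded}. No constant will depend on $\norm{\bb}{\infty}$. We write
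\[ L_0=-\Div(A\nabla\cdot),\qquad L=L_0+\bb\cdot\nabla,\qquad N=N_\eps(\bb),\qquad s=\tfrac12(\max\{n,t'\}+p). \]
Thus $n<s<p$ and $s'<t$. A \emph{structural} constant, denoted by $C$, depends only on $n,p,t,\delta,K$. The letter $\Gamma$ denotes any quantity of the form $Ce^{CN}$. We shall impose finitely many structural upper bounds on $\eps\in(0,1]$, and each statement is understood for $\eps$ so small. The constants $C$ do not depend on $\eps$.

A set $E$ is \emph{light} if $\norm{\bb1_E}{\cM}\le\eps$, and \emph{heavy} otherwise. We put $N(E)=N_\eps(\bb1_E)$. Then $\sum_jN(E_j)\le N$ for disjoint sets $E_j$. The quantities $\delta$, $K$, $\norm{\bb}{\cM}$, and $N$ are unchanged by translations and by the dilations $(\Omega,A,\bb)\mapsto(r^{-1}\Omega,A(r\cdot),r\bb(r\cdot))$. We may therefore normalize any ball.

We use the following classical facts; see \cite[Theorems 7.17, 8.1, 8.16, 8.20]{GT}.
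\begin{itemize}
\item \emph{Morrey's inequality:} $\osc_{B_r}u\le Cr^{1-n/s}\norm{\nabla u}{L^s(B_r)}$.
\item \emph{Maximum principle:} let $U$ be bounded and open, $0\le d\in L^\infty$, and $v\in W^{1,2}(U)\cap C(\overline U)$. If $Lv+dv\le0$, then $\sup_Uv\le\sup_{\partial U}v_+$. If $d=0$, then $v_+$ may be replaced by $v$.
\item \emph{Stampacchia's estimate:} if $z\in W^{1,2}_0(B_r)$ and $L_0z=\Div\bG$, then $\norm{z}{\infty}\le Cr^{1-n/s}\norm{\bG}{L^s(B_r)}$.
\item \emph{Moser's Harnack inequality:} if $h\ge0$ and $L_0h=0$ in $B_{2r}$, then $\sup_{B_r}h\le C\inf_{B_r}h$.
\end{itemize}
We also need the Fefferman-Phong inequality (see \cite{CF} and \cite[Theorem 1]{SW}): for $1<m<t$,
\begin{equation}\label{FP}
\norm{\phi\bb}{m}\le C(n,m,t)\norm{\bb}{\cM}\norm{\nabla\phi}{m}\qquad(\phi\in C_c^\infty(\R^n)).
\end{equation}

\begin{prop}\label{basic}
The following hold, also for unbounded $\bb$.
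\begin{enumerate}
\item[\rm(i)] If $q\in\{s,p\}$ and $\bH\in L^q$, then $\bb\cdot\bH=\Div\bG$ in $\R^n$ for some $\bG$ with $\norm{\bG}{q}\le C\norm{\bb}{\cM}\norm{\bH}{q}$.
\item[\rm(ii)] If $2<q<\infty$ and $f\in L^{q_*}$, then $f=\Div\bG$ in $\R^n$ for some $\bG$ with $\norm{\bG}{q}\le C(n,q)\norm{f}{q_*}$.
\item[\rm(iii)] Let $2\le q\le p$, $\bG\in L^q$, $v\in W^{1,2}_0(\Omega)$, and $L_0v=\Div\bG$ in $\Omega$. Then $\norm{\nabla v}{q}\le C\norm{\bG}{q}$. If $q=p$, then $v\in W^{1,p}_0(\Omega)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{FP} with $m=q'$ and by Sobolev's inequality, the functionals $\phi\mapsto\int(\bb\cdot\bH)\phi$ and $\phi\mapsto\int f\phi$ are bounded by the stated constants times $\norm{\nabla\phi}{q'}$. The Hahn-Banach theorem gives (i) and (ii). Part (iii) is the energy estimate for $q=2$ and Assumption \ref{H} for $q=p$. The Riesz-Thorin theorem gives the other exponents.
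\end{proof}

The next two lemmas do not involve the equation.

\begin{lem}\label{hardy}
For $g\in L^p(\R^n)$ and $i\in\mathbb Z$, let $P_i(g)=2^{i(n/s-n/p)}\sup_x\norm{g}{L^s(B_{2^{-i}}(x))}$. Then $\sum_iP_i(g)^p\le C\norm{g}{p}^p$.
\end{lem}
\begin{proof}
Let $G(\tau)$ be the mean over $(0,\tau)$ of the decreasing rearrangement of $|g|^s$, and let $\tau_i=|B_{2^{-i}}|$. Since $G$ is nonincreasing,
\[ P_i(g)^p\le C\tau_iG(\tau_i)^{p/s}\le C\int_{\tau_{i+1}}^{\tau_i}G^{p/s}d\tau. \]
Now sum over $i$ and apply Hardy's inequality in $L^{p/s}(0,\infty)$.
\end{proof}

\begin{lem}\label{whit}
Let $E\subset\R^n$ have diameter at most $8R$, and let $E'$ be its open $R$-neighborhood. Then $E$ is covered by finitely many balls $B_{r_j}(x_j)$, with $x_j\in E$ and $r_j\in\{2^{-i-4}R:i\ge0\}$, such that:
\begin{enumerate}
\item[\rm(i)] the balls $B_{4r_j}(x_j)\subset E'$ are light and have overlap at most $C$;
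\item[\rm(ii)] each radius occurs at most $C(1+N(E'))$ times.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\rho_i=2^{-i}R$. For $x\in E$, let $i(x)$ be the least $i\ge0$ for which $B_{\rho_i}(x)$ is light. This is a bounded function of $x$, because $\bb$ is bounded. Let $X_i$ be a maximal $\rho_i/16$-separated subset of $\{x\in E:i(x)=i\}$. The balls $B_{\rho_i/16}(x)$, $x\in X_i$, $i\geq0$, cover $E$.

Let $x\in X_i$ and $y\in X_k$ with $k\ge i+2$. If $B_{\rho_i/4}(x)$ met $B_{\rho_k/4}(y)$, the heavy ball $B_{\rho_{k-1}}(y)$ would lie in the light ball $B_{\rho_i}(x)$, which is impossible. Together with the separation, this proves (i).

Clearly $\#X_0\le C$. For $i\ge1$ the balls $B_{2\rho_i}(x)\subset E'$, $x\in X_i$, are heavy, and each meets at most $C$ others. Some $\#X_i/C$ of them are therefore disjoint, which proves (ii).
\end{proof}

\begin{lem}\label{loc}
Let $q\in\{s,p\}$ and $\bF\in L^p$, and let $u\in W^{1,p}_0(\Omega)$ satisfy $Lu=\Div\bF$ in $\Omega\cap B_{2r}$.
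\begin{enumerate}
\item[\rm(i)] Let $\Lambda\ge1+\norm{\bb}{\cM}$. Suppose that $\norm{\nabla z}{q}\le\Lambda\norm{\bG}{q}$ whenever $z\in W^{1,p}_0(\Omega)$ and $Lz=\Div\bG$ in $\Omega$. Then
\[ \norm{\nabla u}{L^q(B_r)}\le C\Lambda^C\Bigl(\norm{\bF}{L^q(B_{2r})}+r^{n/q-1}\osc_{B_{2r}}u\Bigr). \]
\item[\rm(ii)] If $B_{2r}$ is light, this estimate holds with $C$ in place of $C\Lambda^C$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $r=1$. Put $v=u-u(0)$ if $B_2\subset\Omega$, and $v=u$ otherwise. In both cases $|v|\le\osc_{B_2}u$ on $B_2$. Fix $\theta\in(0,1)$ with $\theta/q+(1-\theta)/2\le1/q_*$, and an integer $m\ge2/(1-\theta)$. Let $\zeta\in C_c^\infty(B_2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put
\[ \eta=\zeta^m,\qquad X=\norm{\eta\nabla u}{q},\qquad Y=\norm{\bF}{L^q(B_2)}+\osc_{B_2}u. \]
Then $\eta v\in W^{1,p}_0(\Omega)$, and in $\Omega$,
\[ L(\eta v)=\Div(\eta\bF-vA\nabla\eta)-(\bF+A\nabla u)\cdot\nabla\eta+\bb\cdot(v\nabla\eta). \]
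By Proposition \ref{basic} (i), (ii) and H\"older's inequality,
\[ X\le C\Lambda^2Y+C\Lambda\norm{\zeta^{m-1}\nabla u}{q_*}\le C\Lambda^2Y+C\Lambda X^\theta\norm{\eta^{1/2}\nabla u}{2}^{1-\theta}. \]
Test the equation for $u$ with $\eta v$, and use $\norm{\bb}{L^{q'}(B_2)}\le C\Lambda$. This gives $\norm{\eta^{1/2}\nabla u}{2}^2\le C(Y^2+\Lambda XY)$. Hence either $X\le Y$ or $X\le C\Lambda^2X^{(1+\theta)/2}Y^{(1-\theta)/2}$, and (i) follows.

(ii) We may replace $\bb$ by $\bb1_{B_{2r}}$. If $Lz=\Div\bG$, Proposition \ref{basic} (i), (iii) gives $\norm{\nabla z}{q}\le C\norm{\bG}{q}+C\eps\norm{\nabla z}{q}$. For small $\eps$, part (i) therefore applies with a structural $\Lambda$.
\end{proof}

We next prove a Harnack inequality which remains valid across $\partial\Omega$.

\begin{lem}\label{har}
Let $B_{4r}$ be light and $\bF\in L^p$. Let $u\in W^{1,p}_0(\Omega)$ satisfy $|u|\le M$ and $Lu=\Div\bF$ in $\Omega\cap B_{4r}$. Let $k>0$ satisfy $k\ge r^{1-n/s}\norm{\bF}{L^s(B_{4r})}$, and put $V=M+k-u$. Then
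\[ \sup_{B_{2r}}V\le C\inf_{B_{2r}}V\qquad\text{and}\qquad\int_{B_r}|\nabla\log V|\,dx\le Cr^{n-1}. \]
\end{lem}
\begin{proof}
Let $r=1$, and note that $k\le V\le2M+k$.

\emph{Step 1.} Suppose that $B_{4\rho}(y)\subset\Omega\cap B_4$. Let $z\in W^{1,2}_0(B_{2\rho}(y))$ solve $L_0z=L_0V=-\Div\bF+\bb\cdot\nabla u$. Stampacchia's estimate, Proposition \ref{basic} (i), and Lemma \ref{loc} (ii) give
\[ |z|\le C\bigl(k+\eps\rho^{1-n/s}\norm{\nabla u}{L^s(B_{2\rho}(y))}\bigr)\le C\Bigl(k+\eps\sup_{B_{4\rho}(y)}V\Bigr). \]
The function $V-z$ solves $L_0(V-z)=0$ with positive boundary values, so it is nonnegative. By Moser's inequality and $k\le V$, there is a structural $C_1\ge1$ such that
\begin{equation}\label{almost}
\sup_{B_\rho(y)}V\le C_1\inf_{B_\rho(y)}V+C_1\eps\sup_{B_{4\rho}(y)}V.
\end{equation}
The same inequality then holds for $V+\sigma$, for every $\sigma\ge0$.

\emph{Step 2.} Let $\mathcal F$ be the family of balls $B_\rho(y)$ with $B_{8\rho}(y)\subset\Omega\cap B_4$. We may assume that it is nonempty. Put
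\[ H(\sigma)=\sup_{B\in\mathcal F}\frac{\sup_BV+\sigma}{\inf_BV+\sigma}. \]
This function is continuous on $[0,\infty)$ and tends to $1$ at infinity. If $B_\rho(y)\in\mathcal F$, then $B_{\rho/2}(y')\in\mathcal F$ for all $y'\in B_{4\rho}(y)$. Any two points of $B_{4\rho}(y)$ are joined by a chain of eight such balls. Thus \eqref{almost} yields $H\le C_1+C_1\eps H^8$. If $\eps(2C_1)^8<1$, then $H$ never equals $2C_1$, and so $H(0)<2C_1$.

\emph{Step 3.} Let $y\in B_2$. By Lemma \ref{loc} (ii) and Morrey's inequality, there is a structural $\kappa\le1/8$ with $\osc_{B_{8\kappa}(y)}u\le(M+k)/2$. If $B_{8\kappa}(y)\not\subset\Omega$, then $u$ vanishes somewhere in this ball, so $\frac12\le V/(M+k)\le\frac32$ on it. Otherwise $B_\kappa(y)\in\mathcal F$. In both cases $\sup V\le C\inf V$ on $B_\kappa(y)$, and chaining gives the first assertion. Lemma \ref{loc} (ii) now gives $\norm{\nabla u}{L^s(B_1)}\le C\inf_{B_2}V$, which implies the second.
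\end{proof}

The last lemma of this section assumes nothing about the drift or the equation near the center of the ball.

\begin{lem}\label{comp}
For each integer $J\ge4$ and each $\mu>0$, there are an integer $I>J$ and $\eps_*>0$, depending only on $J,\mu,n,p,t,\delta,K$, such that the following holds for $\eps\le\eps_*$. Suppose that $B_1\setminus B_{2^{-I}}$ is light, $u\in W^{1,p}_0(\Omega)$, and $Lu=0$ in $\Omega\cap(B_1\setminus\overline B_{2^{-I}})$. Put $\omega=\osc_{B_1}u$. Then there is $h\in W^{1,p}_0(\Omega)$ with $L_0h=0$ in $\Omega\cap B_{1/4}$ such that
\[ \norm{h}{\infty}\le\norm{u}{\infty},\qquad\norm{\nabla h}{L^p(B_{1/8})}\le C\omega,\qquad|u-h|\le\mu\omega\quad\text{for }2^{-J}\le|x|\le\tfrac18. \]
Here $C$ is independent of $J$ and $\mu$.
\end{lem}
\begin{proof}
If $\omega=0$, take $h=u$. Otherwise normalize $\omega=1$. Let $U=\Omega\cap B_{1/2}$, let $w\in W^{1,2}_0(U)$ solve $L_0w=L_0u$ in $U$, and put $\tilde h=u-w\in W^{1,2}_0(\Omega)$. Testing $L_0\tilde h=0$ with $(\tilde h-\sup_{B_1}u)_+$ and $(\inf_{B_1}u-\tilde h)_+$ shows that $\inf_{B_1}u\le\tilde h\le\sup_{B_1}u$ in $B_1$. In particular, $|w|\le1$.

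For $\eta\in C_c^\infty(B_{1/2})$ we have
\[ L_0(\eta\tilde h)=-\Div(\tilde hA\nabla\eta)-A\nabla\tilde h\cdot\nabla\eta\quad\text{in }\Omega. \]
If $2<q\le p$ and $\nabla\tilde h\in L^{q_*}_{\rm loc}(B_{1/2})$, then Proposition \ref{basic} (ii), (iii) gives $\nabla\tilde h\in L^q_{\rm loc}(B_{1/2})$. Starting from $L^2$, we reach $q=p$ in finitely many steps, and find that $\eta\tilde h\in W^{1,p}_0(\Omega)$. Put $h=\eta\tilde h$, where $0\le\eta\le1$ and $\eta=1$ on $B_{1/4}$. The bound for $\nabla h$ is Lemma \ref{loc} (ii) with zero drift.

It remains to bound $u-h=w$ on $\mathcal A=B_{1/8}\setminus\overline B_{2^{-J}}$. Lemma \ref{loc} (ii) and a covering give
\begin{equation}\label{ann}
\norm{\nabla u}{L^p(B_{1/2}\setminus B_\sigma)}\le C(\sigma)\qquad(2^{1-I}\le\sigma<1/2).
\end{equation}
Thus $\norm{w}{W^{1,p}(\mathcal A)}\le C(J)$. Since $W^{1,p}(\mathcal A)$ embeds compactly in $C(\overline{\mathcal A})$, there is $\nu=\nu(J,\mu)>0$ such that $\norm{w}{L^2(\mathcal A)}^2\le\nu$ implies $|w|\le\mu$ on $\overline{\mathcal A}$.

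Let $\chi$ be Lipschitz, with $0\le\chi\le1$, $\chi=0$ on $B_{2^{1-I}}$, and $\chi=1$ outside $B_{2^{-J}}$. Since points have zero capacity, we can make $\norm{\nabla\chi}{2}$ as small as we wish by taking $I$ large. We have $L_0w=-\bb\cdot\nabla u$ in $U\setminus\overline B_{2^{-I}}$. Test this with $\chi^2w$, and use $|w|\le1$, \eqref{ann}, and Poincar\'e's inequality:
\[ \norm{\chi w}{2}^2\le C\norm{\nabla(\chi w)}{2}^2\le C\norm{\nabla\chi}{2}^2+C\int_{B_{1/2}}\chi^2|\bb||\nabla u|\le C\norm{\nabla\chi}{2}^2+C(I)\eps. \]
Choosing first $I$ and then $\eps_*$ makes the right side at most $\nu$.
\end{proof}

\section{Oscillation estimates for the problem \eqref{D}}\label{s4}
We now allow $N$ to be large. The operator $L_0:W^{1,p}_0(\Omega)\to(W^{1,p'}_0(\Omega))'$ is invertible, and bounded lower-order terms are compact perturbations of it. By the maximum principle and the Fredholm alternative, \eqref{D} is uniquely solvable in $W^{1,p}_0(\Omega)$ when $\bb$ and $c\geq0$ are bounded. We write $\cS\bF$ for the solution of $Lu=\Div\bF$.

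The first estimate shows that a large drift affects the H\"older constant but not the exponent.

\begin{prop}\label{decay}
There is a structural $\beta>0$ with the following property. If $u\in W^{1,p}_0(\Omega)$ and $Lu=0$ in $\Omega\cap B_R$, then
\[ \osc_{B_r}u\le\Gamma\,(r/R)^{1-n/p+\beta}\osc_{B_R}u\qquad(0<r\le R). \]
\end{prop}
\begin{proof}
Let $R=1$ and $a_i=2^{i(1-n/p)}\osc_{B_{2^{-i}}}u$. Then $a_{i+1}\le2a_i$ for all $i$.

If a function $h$ satisfies the gradient bound of Lemma \ref{comp}, then Morrey's inequality and Lemma \ref{hardy} give
\[ \sum_{j\ge3}\Bigl(2^{j(1-n/p)}\osc_{B_{2^{-j}}}h\Bigr)^p\le C\omega^p. \]
Hence there is a structural $J\ge4$ such that, for some $j\in[3,J]$ depending on $h$,
\begin{equation}\label{pig}
\osc_{B_{2^{-j}}}h\le\tfrac14\,2^{-j(1-n/p)}\omega.
\end{equation}
Take $I$ from Lemma \ref{comp} for this $J$ and $\mu=2^{-J-3}$. Call $i\ge0$ \emph{good} if $B_{2^{-i}}\setminus B_{2^{-i-I}}$ is light. These annuli are disjoint within each residue class modulo $I$, so at most $IN$ indices are not good.

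We claim that for each good $i$ there is $j\in[3,J]$ with $a_{i+j}\le a_i/2$. By scaling, let $i=0$. Take $h$ from Lemma \ref{comp}, take $j$ as in \eqref{pig}, and put $B=B_{2^{-j}}$. We have $|u-h|\le\mu\omega$ on $\partial B$, and $u=h=0$ on $B\setminus\Omega$. The maximum principle in $\Omega\cap B$ gives
\[ \osc_Bu\le\osc_Bh+2\mu\omega\le\tfrac12\,2^{-j(1-n/p)}\omega, \]
which is the claim.

Starting at $0$, move from $i$ to $i+j$ if $i$ is good, and to $i+1$ otherwise. Each step has length at most $J$. It halves $a_i$, except for at most $IN$ steps which at most double it. Therefore $a_i\le C4^{IN}2^{-i/J}a_0$ for all $i\geq0$, and we may take $\beta=1/J$.
\end{proof}

The second estimate controls a solution near the support of its data.

\begin{prop}\label{source}
If $\bF\in L^p$ vanishes outside $B_R$, then
\[ \osc_{B_R}\cS\bF\le\Gamma R^{1-n/s}\norm{\bF}{s}. \]
\end{prop}
\begin{proof}
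Put $\alpha=(1-n/s)/2$.

\emph{Step 1: reduction.} It suffices to show that if $B_4$ is light and $\bF$ vanishes outside $B_1$, then
\begin{equation}\label{grow}
\osc_{B_T}\cS\bF\le\Gamma T^\alpha\norm{\bF}{s}\qquad(T\ge2).
\end{equation}
Indeed, cover $B_R$ by Lemma \ref{whit}. Write $\bF=\sum_j\bF_j$, where $|\bF_j|\le|\bF|$ and $\bF_j$ vanishes outside $B_{r_j}(x_j)$. Since $B_R\subset B_{2R}(x_j)$, rescaling \eqref{grow} gives
\[ \osc_{B_R}\cS\bF\le\Gamma\sum_j(R/r_j)^\alpha r_j^{2\alpha}\norm{\bF}{s}\le\Gamma R^{2\alpha}\norm{\bF}{s}. \]
The last step uses $\sum_jr_j^\alpha\le C(1+N)R^\alpha$.

To prove \eqref{grow}, let $u=\cS\bF$, $M=\norm{u}{\infty}$, and $k=\norm{\bF}{s}$. We may assume $k>0$. By the maximum principle, $|u|$ attains the value $M$ on $\overline B_1$. After a change of sign, $u=M$ at some point of $\overline B_1$. Put
\[ V=M+k-u,\qquad w=\log(V/k)\ge0. \]
Lemma \ref{har} gives $V\le Ck$ on $\overline B_2$. Let $w_i$ be the mean of $w$ over $\partial B_{2^i}$, so that $w_1\le C$.

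\emph{Step 2: arbitrary scales.} For $i\ge1$ let $N_i=N(\{2^{i-1}<|x|<2^{i+2}\})$. Then $\sum_iN_i\le3N$. Cover $E=\{2^i\le|x|\le2^{i+1}\}$ by Lemma \ref{whit} with $R=2^{i-1}$. The field $\bF$ vanishes on the enlarged balls, so Lemma \ref{har} applies to each of them. Since $n\ge2$, we obtain
\begin{equation}\label{any}
|w_{i+1}-w_i|\le C2^{i(1-n)}\int_E|\nabla w|\le C2^{i(1-n)}\sum_jr_j^{n-1}\le C(1+N_i).
\end{equation}

\emph{Step 3: good scales.} Let $\mu$ and $J\geq4$ be constants to be chosen, and take $I$ from Lemma \ref{comp}. In this proof, call $i$ \emph{good} if $i\ge I$ and $B_{2^{i+1}}\setminus B_{2^{i-I}}$ is light. At most $I+(I+1)N$ positive integers are not good. We claim that, for a structural choice of $\mu$,
\begin{equation}\label{good}
\sup_{B_{2^i}}w\le w_{i-J}+C_2\qquad\text{for all good }i,
\end{equation}
where $C_2$ is independent of $J$.

Put $\rho=2^i$ and $\Theta=\sup_{B_\rho}V\ge\osc_{B_\rho}u$. Take $h$ from Lemma \ref{comp}, applied on $B_\rho$, and put $W=M+k-h$. Then
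\begin{equation}\label{VW}
|V-W|\le\mu\Theta\qquad\text{for }2^{-J}\rho\le|x|\le\rho/8.
\end{equation}
We first show that, with a structural $\gamma>0$ independent of $J$ and $\mu$,
\begin{equation}\label{Wlow}
\sup_{B_{\rho/8}}W\ge(\gamma-\mu)\Theta.
\end{equation}
If $B_{\rho/8}\not\subset\Omega$, then $W=M+k\ge\Theta/2$ at some point of $B_{\rho/8}$. Suppose instead that $B_{\rho/8}\subset\Omega$. We know that $V\ge k$ everywhere and $V\le Ck$ on $\overline B_1$. The maximum principle in $B_{\rho/8}\setminus\overline B_1$ therefore gives $\sup_{B_{\rho/8}}V\le C\sup_{\partial B_{\rho/8}}V$. By Lemma \ref{har} with $r=\rho/64$ and chaining, all values of $V$ on $\{\rho/8\le|x|\le\rho\}$ are comparable. Thus $\Theta\le C\sup_{\partial B_{\rho/8}}V$, and \eqref{VW} gives \eqref{Wlow}.

Lemma \ref{har}, applied to $h$ with zero drift and $r=\rho/16$, gives $\sup_{B_{\rho/8}}W\le C\inf_{B_{\rho/8}}W$. With \eqref{VW} and \eqref{Wlow}, this yields
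\[ V\ge\bigl(C^{-1}(\gamma-\mu)-\mu\bigr)\Theta\qquad\text{on }\partial B_{2^{-J}\rho}. \]
Fixing $\mu$ small proves \eqref{good}.

\emph{Step 4: iteration.} Now fix $J$ so that $C_2/J\le\alpha\log2$. Starting from a good index $i$, descend to the index $1$ as follows. From a good $l$ go to $l-J$, using \eqref{good}. From any other $l\ge2$ go to $l-1$, using \eqref{any}. There are at most $i/J$ steps of the first kind. The steps of the second kind cost at most $C(1+N)$ in total. Hence
\[ \sup_{B_{2^i}}w\le\alpha i\log2+C(1+N),\qquad\text{that is,}\qquad\sup_{B_{2^i}}V\le\Gamma2^{\alpha i}k. \]
The least good $i$ with $2^i\ge T$ satisfies $2^i\le\Gamma T$. Since $\osc_{B_T}u\le\sup_{B_T}V$, this proves \eqref{grow}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}
We first prove the estimate for bounded $\bb$ and $c=0$, treating $\lambda=0$ and $\lambda>0$ in turn.

\begin{prop}\label{zero}
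For $\bF\in L^p$ we have $\norm{\nabla\cS\bF}{p}\le\Gamma\norm{\bF}{p}$.
\end{prop}
\begin{proof}
Let $u=\cS\bF$, and for $i\in\mathbb Z$ put $a_i=2^{i(1-n/p)}\sup_x\osc_{B_{2^{-i}}(x)}u$. Fix $x$ and $i$, and abbreviate $B^l=B_{2^{-l}}(x)$. Write $\bF$ as the finite sum $\sum_{l\le i}\bF_l$, where
\[ \bF_i=\bF1_{B^i},\qquad\bF_l=\bF1_{B^l\setminus B^{l+1}}\quad(l<i). \]
Apply Proposition \ref{source} to $\cS\bF_l$ on $B^l$. For $l<i$, apply also Proposition \ref{decay} on $B^{l+1}$. This gives
\[ \osc_{B^i}\cS\bF_l\le\Gamma2^{-(i-l)(1-n/p+\beta)}2^{-l(1-n/s)}\norm{\bF}{L^s(B^l)}. \]
Hence $a_i\le\Gamma\sum_{l\le i}2^{-\beta(i-l)}P_l(\bF)$. By Young's inequality for sequences and Lemma \ref{hardy}, $\sum_ia_i^p\le\Gamma\norm{\bF}{p}^p$.

Cover $\Omega$ by Lemma \ref{whit}, with $R$ a large power of $2$. Apply Lemma \ref{loc} (ii) on each ball and sum:
\[ \norm{\nabla u}{p}^p\le C\norm{\bF}{p}^p+C(1+N)\sum_ia_i^p\le\Gamma\norm{\bF}{p}^p.\qedhere \]
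\end{proof}

\begin{prop}\label{res}
Let $\lambda>0$ and $f,\bF\in L^p$. If $u\in W^{1,p}_0(\Omega)$ and $Lu+\lambda u=f+\Div\bF$ in $\Omega$, then
\[ \norm{\nabla u}{p}+\lambda^{1/2}\norm{u}{p}\le\Gamma(\lambda^{-1/2}\norm{f}{p}+\norm{\bF}{p}). \]
\end{prop}
\begin{proof}
By scaling, let $\lambda=1$. Put $D=\norm{f}{p}+\norm{\bF}{p}$ and $M=\norm{u}{\infty}$. The balls $B_1(z)$, $z\in n^{-1}\mathbb Z^n$, cover $\R^n$. Put
\[ m_z=\sup_{B_2(z)}|u|,\qquad D_z=\norm{f}{L^p(B_2(z))}+\norm{\bF}{L^p(B_2(z))},\qquad X=\sum_zm_z^p. \]
At most $CN$ of the balls $B_2(z)$ are heavy. Write $(f-u)1_{B_2(z)}$ as a divergence by Proposition \ref{basic} (ii). By Proposition \ref{zero} and \eqref{MN}, Lemma \ref{loc} (i) applies with $q=p$ and $\Lambda=\Gamma$. Thus
\begin{equation}\label{cell}
\norm{\nabla u}{L^p(B_1(z))}\le
\begin{cases}C(m_z+D_z)&\text{if $B_2(z)$ is light},\\ \Gamma(m_z+D_z)&\text{in all cases}.\end{cases}
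\end{equation}
It therefore suffices to show that $X\le\Gamma D^p$.

For each $\kappa>0$ we have
\[ \sup_{B_1(z)}|u|\le\kappa\norm{\nabla u}{L^p(B_1(z))}+C(\kappa)\norm{u}{L^p(B_1(z))}. \]
Also $X\le C\sum_z\sup_{B_1(z)}|u|^p$. Use \eqref{cell} on the light balls and $|u|\le M$ on the heavy ones. For a small structural $\kappa$, this gives
\[ X\le C\bigl(\norm{u}{p}^p+D^p+NM^p\bigr). \]
Next test the equation with $|u|^{p-2}u$. By Young's inequality and \eqref{cell},
\begin{align*}
\norm{u}{p}^p&\le CD^p+2\int|\bb||\nabla u||u|^{p-1}\\
&\le CD^p+2\sum_z\norm{\bb}{L^{p'}(B_1(z))}\norm{\nabla u}{L^p(B_1(z))}m_z^{p-1}\le C\eps X+\Gamma(M+D)^p.
\end{align*}
For small $\eps$ we conclude that $X\le\Gamma(M+D)^p$. This is the last restriction on $\eps$.

It remains to prove $M\le\Gamma D$. We may assume that $M>D$ and, after a translation and a change of sign, that $u(0)=M$. Then $X\le\Gamma M^p$, so $m_z>M/2$ for at most $\Gamma$ points $z$. Each ball $B_1(z)$ meets at most two of the spheres $\partial B_R$, $R\in\mathbb N$. Hence there is $1\le R\le\Gamma$ with $|u|\le M/2$ on $\partial B_R$.

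By Proposition \ref{basic} (ii), there is $\bG$ vanishing outside $B_R$ such that $\Div\bG=f+\Div\bF$ in $B_R$ and $\norm{\bG}{p}\le CRD$. On the open set $U=B_R\cap\{u>M/2\}\subset\Omega$ we have $L(u-\cS\bG)=-u\le0$. Moreover $0\in U$, and $u=M/2$ on $\partial U$. The maximum principle and Proposition \ref{source} give
\[ M/2\le\osc_{B_R}\cS\bG\le\Gamma R^{1-n/p}\norm{\bG}{p}\le\Gamma D.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: bounded coefficients.} Let $\bb$ be bounded and $c=0$. If $\ell=\lambda^{-1/2}$, the estimate in (i) is Proposition \ref{res}. If $\ell=|\Omega|^{1/n}$, write $f=\Div\bG$ with $\norm{\bG}{p}\le C\norm{f}{p_*}\le C\ell\norm{f}{p}$. Then apply Proposition \ref{zero} or \ref{res}, together with Poincar\'e's inequality $\norm{u}{p}\le C\ell\norm{\nabla u}{p}$.

Next let $c\ge0$ be bounded, and let $u_0$ be the solution with the same data and $c=0$. On the open set $\{u>0\}$ we have $(L+\lambda)(u-u_0)=-cu\le0$, and $u=0$ on its boundary. By the maximum principle, $u\le2\norm{u_0}{\infty}$. The same bound holds for $-u$. By the Sobolev embedding,
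\[ \norm{u}{\infty}\le C\ell^{1-n/p}\bigl(\norm{\nabla u_0}{p}+\ell^{-1}\norm{u_0}{p}\bigr)\le\Gamma\ell^{1-n/p}(\ell\norm{f}{p}+\norm{\bF}{p}). \]
Write $cu=\Div\bG$ with $\norm{\bG}{p}\le C\norm{c}{p_*}\norm{u}{\infty}$, and move this term to the right side. The case $c=0$ now gives (i).

\emph{Step 2: general coefficients.} Put $\bb_k=\bb1_{\{|\bb|\le k\}}$ and $c_k=\min\{c,k\}$. Since $N_\eps(\bb_k)\le N_\eps(\bb)$, the corresponding solutions $u_k$ satisfy the estimate in (i) with the same $Q$. A subsequence converges uniformly, and weakly in $W^{1,p}_0(\Omega)$. Since $\bb_k\to\bb$ in $L^{p'}$ and $c_k\to c$ in $L^{p_*}$, the limit solves \eqref{D} and satisfies the estimate.

For uniqueness, let $u$ solve \eqref{D} with zero data. Then $u$ solves the $k$-th truncated problem with right side
\[ -\bb\cdot(1_{\{|\bb|>k\}}\nabla u)-(c-c_k)u. \]
By Proposition \ref{basic} and \eqref{MN}, this equals $\Div\bG_k$ with $\norm{\bG_k}{p}\to0$. Hence $\norm{\nabla u}{p}\le Q\norm{\bG_k}{p}\to0$, and (i) is proved.

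\emph{Step 3: the dual problem.} By (i), the form $\mathcal B$ defines an isomorphism from $W^{1,p}_0(\Omega)$ onto $(W^{1,p'}_0(\Omega))'$. Its adjoint is also an isomorphism, so \eqref{Dp} has a unique weak solution $v$. If $u$ solves \eqref{D} with data $f,\bF$, then
\begin{align*}
\int(fv-\bF\cdot\nabla v)=\mathcal B(u,v)&=\int(gu-\bG\cdot\nabla u)\\
&\le Q(\ell\norm{g}{p'}+\norm{\bG}{p'})(\ell\norm{f}{p}+\norm{\bF}{p}).
\end{align*}
Taking suprema over $f$ and over $\bF$, and doubling $C$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $E_1,\dots,E_m$ be disjoint sets with $\norm{\bb1_{E_j}}{\cM}>\eps$. In case (i), the embeddings $L^{n,q}\subset L^{n,\infty}\subset\cM$, valid since $t<n$, give $\eps/2<C\norm{\bb_11_{E_j}}{L^{n,q}}$. Since $x\mapsto x^{q/n}$ is superadditive,
\[ m\Bigl(\frac{\eps}{2C}\Bigr)^q\le\sum_j\norm{\bb_11_{E_j}}{L^{n,q}}^q\le\norm{\bb_1}{L^{n,q}}^q. \]
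In case (ii), each inequality $\norm{\bb1_{E_j}}{\cM}>\eps$ must come from a ball of radius larger than $r_0$. Thus $\int_{E_j}|\bb|^t>\eps^tr_0^{n-t}$, and we sum over $j$. The last assertion is (i) with $q=n=2$, $\bb_0=0$, and $t=(p'+2)/2$.
\end{proof}

\section{Proof of Theorem \ref{end}}\label{s6}
This section is independent of Sections \ref{s3}--\ref{s5}. Here $C$ may depend on $u$, $\psi$, and the coefficients.

\begin{proof}[Proof of Theorem \ref{end}]
(i) Suppose that $u_+\ne0$. Since $\nabla u=0$ almost everywhere on each level set, the measure of $\{u>\tau,\ \nabla u\ne0\}$ is a continuous function of $\tau\ge0$. It is positive at $0$ and tends to $0$. We can therefore choose $0=\tau_0<\tau_1<\cdots$ so that the sets $D_j=\{u>\tau_j,\ \nabla u\ne0\}$ satisfy $|D_j|=2^{-j}|D_0|$. Put $E_j=D_j\setminus D_{j+1}$ and
\[ d_j=\tau_{j+1}-\tau_j,\quad g_j=\norm{\nabla u}{L^2(E_j)}>0,\quad\beta_j=\norm{\bb}{L^2(E_j)},\quad\Psi_j=\int_{D_j}|\bb||\nabla u|. \]
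Let $\phi_j=\min\{(u-\tau_j)_+,d_j\}$. Sobolev's inequality gives
\[ d_j|D_{j+1}|^{1/2}\le\norm{\phi_j}{2}\le C\norm{\nabla\phi_j}{1}\le Cg_j|E_j|^{1/2}. \]
Since $|E_j|=|D_{j+1}|$, we have $d_j\le Cg_j$.

As $\bb\cdot\nabla u$ and $cu$ are integrable, the bounded nonnegative function $\phi_j\in W^{1,2}_0(\Omega)$ is an admissible test function. It gives $\delta g_j^2\le d_j\Psi_j$, so $g_j\le C\Psi_j$. In particular $\Psi_j>0$, and
\[ \Psi_j-\Psi_{j+1}\le\beta_jg_j\le C\beta_j\Psi_j. \]
Since $\sum_j\beta_j^2<\infty$, we have $\Psi_{j+1}\ge e^{-2C\beta_j}\Psi_j$ for large $j$. Hence
\[ \Psi_k\ge C^{-1}e^{-CS_k},\qquad\text{where }S_k=\sum_{j<k}\beta_j\le\sqrt k\,\norm{\bb}{2}. \]
On the other hand, split $D_k$ according to whether $|\nabla u|\le e^{k/4}$. By \eqref{orl},
\[ \Psi_k^2\le\norm{\bb}{2}^2\int_{D_k}|\nabla u|^2\le C\bigl(e^{k/2}2^{-k}+e^{-\psi(k/4)}\bigr). \]
The first term decays exponentially, while $S_k=O(\sqrt k)$. Thus $\psi(k/4)\le C(1+S_k)$ for large $k$. Hardy's inequality gives $\sum_k(S_k/k)^2\le4\sum_j\beta_j^2<\infty$. Therefore $\sum_k\psi(k/4)^2k^{-2}<\infty$. Since $\psi$ is monotone, this contradicts the divergence of the integral.

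(ii) Let $\beta(\tau)=2(1+\psi(4\tau))/\tau$ for $\tau\ge1$, and $\beta=0$ on $[0,1)$. Then $\beta\in L^2(0,\infty)$. Put $S(\tau)=\int_0^\tau\beta$. Integrating the term containing $\psi$ over $[\tau/2,\tau]$ only, we find that
\[ S(\tau)\ge2\log\tau+\psi(2\tau)\qquad(\tau\ge2). \]
With $\tau=\log(1/|x|)$, define
\[ u(x)=\int_0^\tau e^{-S(\sigma)}d\sigma,\qquad\bb(x)=\beta(\tau)\frac{x}{|x|^2}. \]
Then $\norm{\bb}{L^2(B_1)}^2=2\pi\int_0^\infty\beta^2<\infty$. The function $u$ is continuous on $\overline B_1$ and vanishes on $\partial B_1$, and $\nabla u=-e^{-S(\tau)}x/|x|^2$. Thus
\[ \Delta u=-\beta(\tau)e^{-S(\tau)}|x|^{-2}=\bb\cdot\nabla u \]
away from the origin. The equation holds across the origin, because the flux $2\pi e^{-S(\tau)}$ tends to $0$ there. Finally, $\log(e+|\nabla u|)\le2\tau$ for $\tau\ge2$. The integral in \eqref{orl} is therefore at most
\[ C+2\pi\int_2^\infty e^{-2S(\tau)+\psi(2\tau)}d\tau<\infty. \]
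In particular $u\in W^{1,2}_0(B_1)$, and the proof is complete.
\end{proof}

\end{document}
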